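\documentclass[a4paper,12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\cube}{\{-1,1\}}

\title{Borsuk's problem for polytopes with few facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many sets of smaller diameter are needed to cover a convex polytope with a given number of facets.
Kalai proposed, as a weak form of Borsuk's conjecture, that $m$ such sets suffice for every polytope with $m$ facets.
We disprove this conjecture.
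For all large $k$ and all $d\geq k$, we construct a $d$-polytope with at most $d+k$ facets that needs at least $d+1.01^{\sqrt{k}}$ sets.

We also show that the conjecture fails for simple polytopes: in the same range of $d$ and $k$, some simple $d$-polytope with at most $d+k$ facets needs at least $1.005^{\sqrt{k}}$ sets.
\end{abstract}

\section{Introduction}

The \emph{Borsuk number} $b(P)$ of a bounded set $P$ in Euclidean space is the least number of sets of smaller diameter that cover $P$.
Two points of $P$ form a \emph{diametral pair} if their distance equals the diameter of $P$.
By a \emph{$d$-polytope} we mean a $d$-dimensional convex polytope.
It is \emph{simple} if each of its vertices lies in exactly $d$ facets.

Borsuk \cite{Bo33} asked whether $b(P)\leq d+1$ for all $P\subset\R^d$.
Kahn and Kalai \cite{KK93} found sets with $b(P)\geq 1.2^{\sqrt d}$ for all large $d$.
The base has since been improved \cite{Ra99,AKKR26}, and there is an exponential upper bound \cite{Sch88}.
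Much recent work concerns counterexamples in low dimensions \cite{Bon14,Gr26,Ji26,OAI26}.

These examples are described by their points, and they come with no useful bound on the number of facets of the convex hull.
In his survey, Kalai \cite[Section~4.2]{Ka15} proposed the following \emph{weak form of Borsuk's conjecture}: if $P$ is a polytope with $m$ facets, then $b(P)\leq m$.
He noted that this would give another route to the theorem that the cut polytope is not a projection of a polytope with polynomially many facets \cite{FMPTW15}.
We know of no earlier proof or counterexample.

The conjecture holds for simplices, where $m=d+1$.
We show that it is false already when $m-d$ is a large constant.

\begin{theorem}\label{thm:main}
For every sufficiently large $k$ and every $d\geq k$ there exists a $d$-polytope $P$ with at most $d+k$ facets such that $b(P)\geq d+1.01^{\sqrt k}$.
\end{theorem}

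Taking $k=d$, we obtain polytopes with at most $m$ facets and Borsuk number at least $c^{\sqrt m}$, where $c>1$ is absolute.
Thus the conjecture stays false if $m$ is replaced by any polynomial in $m$.
Since a $d$-polytope has more than $d$ facets, an exponent of larger order than $\sqrt m$ would also improve the order of the exponent in the Kahn--Kalai bound.

The polytopes in Theorem~\ref{thm:main} are far from simple.
This is not the reason for the failure.

\begin{theorem}\label{thm:simple}
For every sufficiently large $k$ and every $d\geq k$ there exists a simple $d$-polytope $P$ with at most $d+k$ facets such that $b(P)\geq 1.005^{\sqrt k}$.
\end{theorem}

In particular, there are simple counterexamples with $d+O(\log^2 d)$ facets.
If we allow about $d^{3/2}$ facets, then the metric polytope is a counterexample, and it gives concrete numbers.

\begin{proposition}\label{prop:metric}
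There exists a $4186$-polytope with at most $502\,320$ facets and Borsuk number greater than $10^6$.
\end{proposition}

One step of our construction has a counterpart in the work of Nasz\'odi and Swanepoel \cite{NS22} on contacts in totally separable packings.
They append a constant coordinate to the vectors of a code, so that a critical inner product is moved to $0$, and then obtain a convex body from vectors and functionals attached to the codewords.
We use such a shift for diameters in place of contacts, in combination with the squaring map of Kahn and Kalai.
Shifted tensor powers were used for Borsuk's problem on small spheres by Kupavskii and Raigorodskii \cite{KR12}.
What matters here is that the appended coordinate is \emph{large}.
A short list of functionals then suffices, because the unwanted vertices of the polytope that they define are too short to increase its diameter.

Section~\ref{sec:few} contains the proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:metric}.
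Theorem~\ref{thm:simple} is prepared in Section~\ref{sec:prelim} and proved in Section~\ref{sec:simple}.
Some questions are collected in Section~\ref{sec:final}.

\section{Many diameters with few facets}\label{sec:few}

Write $h(x,y)$ for the Hamming distance of $x,y\in\cube^n$.
All our lower bounds come from the following case of the Frankl--Wilson theorem \cite{FW81}.
We include the standard proof (compare \cite{Ni94}).

\begin{lemma}\label{lem:FW}
Let $p$ be an odd prime and $n<4p$.
If $\cube^n$ is covered by sets, none of which contains two points at Hamming distance $2p$, then the number of sets is at least
$2^{n-1}\big/\sum_{i<p}\binom{n}{i}$.
\end{lemma}

\begin{proof}
There are $2^{n-1}$ vectors with an even number of entries $-1$.
Let $A$ consist of those that lie in one given set of the cover.
For distinct $x,y\in A$, the number $h(x,y)$ is even, lies strictly between $0$ and $4p$, and differs from $2p$.
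So $p$ does not divide $2h(x,y)=n-\ip{x}{y}$.
Over $\mathbb{F}_p$, the function $f_x(y)=1-(n-\ip{x}{y})^{p-1}$ therefore equals $1$ at $x$ and vanishes on the rest of $A$.
Hence the $f_x$, $x\in A$, are linearly independent.
On $\cube^n$ they agree with multilinear polynomials of degree less than $p$, so $|A|\leq\sum_{i<p}\binom ni$.
\end{proof}

Except in the proof of Proposition~\ref{prop:metric}, we fix a large $n$ and a prime $p$ with
\[
\frac{13n}{32}\leq p\leq\frac{5n}{12},
\]
which exists by the prime number theorem.
By Hoeffding's inequality, the bound in Lemma~\ref{lem:FW} is then at least $\frac12e^{n/72}$.
Put $w=4p-n$, so that $5n/8\leq w\leq 2n/3$.
The lifted vectors $(\sqrt w,x)$ and $(\sqrt w,y)$ are orthogonal exactly when $h(x,y)=2p$.
We use the off-diagonal entries of their tensor squares, and we absorb the factor $\sqrt w$ into the norm.

Thus, let $E$ be the Euclidean space of dimension $\binom{n+1}{2}$ with coordinates $q_i$ ($1\leq i\leq n$) and $q_{ij}=q_{ji}$ ($1\leq i<j\leq n$), and with norm given by
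\[
\norm{q}^2=w\sum_i q_i^2+\sum_{i<j}q_{ij}^2.
\]
For $x\in\cube^n$, let $v(x)\in E$ have coordinates $q_i=x_i$ and $q_{ij}=x_ix_j$.
If $h=h(x,y)$, then
\begin{equation}\label{eq:dist}
\norm{v(x)-v(y)}^2=4wh+4h(n-h)=16p^2-4(h-2p)^2.
\end{equation}
For $i<j$ and $\alpha,\beta\in\cube$, define the affine functional
\[
\varphi_{ij}^{\alpha,\beta}(q)=1+\alpha q_i+\beta q_j+\alpha\beta q_{ij}.
\]
Let $Q$ be the set on which these $4\binom n2$ functionals are all non-negative.
Up to an affine map, $Q$ is the usual linear relaxation of the Boolean quadric polytope \cite{Pa89}.
It has the origin in its interior, and it contains each $v(x)$, because $\varphi_{ij}^{\alpha,\beta}(v(x))=(1+\alpha x_i)(1+\beta x_j)$.
Its defining inequalities can be written as
\begin{equation}\label{eq:Q}
|q_i+q_j|-1\leq q_{ij}\leq 1-|q_i-q_j|.
\end{equation}
The interval in \eqref{eq:Q} is non-empty exactly when $|q_i|,|q_j|\leq1$, and it reduces to the single point $q_iq_j$ if $|q_i|=1$ or $|q_j|=1$.
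In particular, all coordinates of a point of $Q$ lie in $[-1,1]$.

The next lemma is due to Padberg \cite{Pa89}.

\begin{lemma}\label{lem:half}
If $q$ is a vertex of $Q$, then $q_i\in\{-1,0,1\}$ for all $i$.
\end{lemma}

\begin{proof}
Since $q$ is a vertex, each $q_{ij}$ equals one of the two bounds in \eqref{eq:Q}.
For $\xi\in(0,1)$, let $r_\xi(t)$ be the sign of $t$ if $|t|>\xi$, and $0$ otherwise.
Define $q^\xi\in Q$ by setting $q^\xi_i=r_\xi(q_i)$ and letting $q^\xi_{ij}$ equal the corresponding bound.
The function $r_\xi$ is odd and non-decreasing, and $\int_0^1r_\xi(t)\,d\xi=t$ for $|t|\leq 1$.
Therefore $\int_0^1|q_i^\xi\pm q_j^\xi|\,d\xi=|q_i\pm q_j|$, and so $q=\int_0^1q^\xi\,d\xi$.
Being a vertex, $q$ equals some $q^\xi$.
\end{proof}

\begin{proposition}\label{prop:diam}
The diameter of $Q$ is $4p$, and its diametral pairs are exactly the pairs $v(x),v(y)$ with $h(x,y)=2p$.
\end{proposition}

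\begin{proof}
By strict convexity of the squared norm, a diametral pair consists of vertices.
Let $q,q'$ be vertices.
Call an index $i$ \emph{regular} if $q_iq_i'\neq0$.
Suppose that $q$ and $q'$ agree at $g$ regular indices and differ at $h$ regular indices, and let $u=n-g-h$.
If $u=0$, then both points are of the form $v(x)$, and \eqref{eq:dist} applies.
It remains to show that $\frac14\norm{q-q'}^2<4p^2$ if $u>0$.

The regular indices and the pairs of regular indices together contribute $wh+gh$ to $\frac14\norm{q-q'}^2$.
If $i$ is not regular, then one of $q_i,q_i'$ is $0$, and for each regular $j$ so is one of $q_{ij},q'_{ij}$.
These coordinates contribute at most $\frac14u(w+g+h)=\frac14u(4p-u)$.
Each remaining pair contributes at most $1$.
Hence
\begin{equation}\label{eq:count}
\tfrac14\norm{q-q'}^2\leq h(w+g)+\tfrac14u(4p-u)+\tfrac12u^2 .
\end{equation}

\emph{Case 1: $0<u\leq n-w$.}
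Since $h+(w+g)=4p-u$, we have $h(w+g)\leq\frac14(4p-u)^2$.
So the right-hand side of \eqref{eq:count} is at most $4p^2-\frac12u(2p-u)$.
This is less than $4p^2$, as $u\leq 3n/8<2p$.

\emph{Case 2: $n-w\leq u\leq n$.}
Now $h\leq w$, so $h(w+g)\leq w(h+g)=w(n-u)$.
The right-hand side of \eqref{eq:count} is at most
\[
\psi(u)=w(n-u)+pu+\tfrac14u^2 .
\]
Since $\psi$ is convex, it is enough to check the two endpoints.
At $u=n-w$ it coincides with the bound of Case~1.
Finally, $\psi(n)=pn+n^2/4<4p^2$, because $p/n\geq 13/32>(1+\sqrt5)/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=\lfloor\sqrt{2k/3}\rfloor$ and $r=d-\binom{n+1}2>0$.
Put $D=4p=w+n$ and $R^2=wn+\binom n2$.
Then $\norm{q}\leq R$ on $Q$, with equality at each $v(x)$, and $R^2<D^2/2$.
The $r\times r$ matrix with $D^2-R^2$ on the diagonal and $D^2/2-R^2$ elsewhere is therefore positive definite.
Let $u_1,\dots,u_r$ be a basis of $\R^r$ with this Gram matrix.
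In the orthogonal sum $E\oplus\R^r$, each $u_l$ is at distance $D$ from the other basis vectors and from all $v(x)$, and at distance at most $D$ from every point of $Q$.

By Proposition~\ref{prop:diam}, the convex hull $P$ of $Q$ and $u_1,\dots,u_r$ has diameter $D$.
It is an $r$-fold pyramid over $Q$, so it is a $d$-polytope with at most $4\binom n2+r\leq d+\frac32n^2\leq d+k$ facets.
In a cover of $P$ by sets of smaller diameter, the $u_l$ lie in $r$ different sets, and these contain no $v(x)$.
By \eqref{eq:dist} and Lemma~\ref{lem:FW},
\[
b(P)\geq d-\binom{n+1}{2}+\frac12e^{n/72}.
\]
Since $\sqrt{2/3}/72>\ln 1.01$, this is at least $d+1.01^{\sqrt k}$ for large $k$.
\end{proof}

We turn to the metric polytope.
Its diameters are studied by Deza, Deza and Fukuda \cite{DDF96}, and we claim no novelty for the value of the Euclidean diameter.
The computation below is a weighted form of a familiar proof of Mantel's theorem.

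\begin{proof}[Proof of Proposition~\ref{prop:metric}]
Let $N=92=4\cdot23$.
In $\R^{\binom N2}$ with the standard norm, let $M$ be defined by
\[
1+\alpha q_{ij}+\beta q_{il}+\alpha\beta q_{jl}\geq0\qquad(i<j<l,\quad\alpha,\beta\in\cube).
\]
There are $4\binom N3=502\,320$ inequalities in $\binom N2=4186$ variables.
They hold strictly at the origin, and they imply $|q_{ij}|\leq1$.
The four functionals of a triple add up to $4$, so each takes values in $[0,4]$ on $M$.

Given $q,q'\in M$, put $z_{ij}=z_{ji}=|q_{ij}-q'_{ij}|/2$ and $z_{ii}=0$.
Every triple of signs is of the form $\pm(\alpha,\beta,\alpha\beta)$, so
\[
z_{ij}+z_{il}+z_{jl}\leq2 .
\]
This also holds if some of the indices coincide.
Multiply by $z_{ij}$ and average over all $N^3$ triples $(i,j,l)$.
If $z_i$ denotes the mean of row $i$ and $\bar z$ the mean of all entries, we obtain
\[
\frac1{N^2}\sum_{i,j}z_{ij}^2\leq2\bar z-\frac2N\sum_iz_i^2\leq2\bar z(1-\bar z)\leq\frac12 .
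\]
Thus $\norm{q-q'}\leq N$.

For $x\in\cube^N$ with $x_N=1$, the point $(x_ix_j)_{i<j}$ lies in $M$.
Two such points are at distance $N$ when their sign vectors are at Hamming distance $46$.
Lemma~\ref{lem:FW} with $n=91$ and $p=23$ gives $b(M)\geq2^{90}/\sum_{i\leq22}\binom{91}i$.
Comparison with a geometric series bounds the denominator by $\frac{35}{24}\binom{91}{22}<1.1\cdot10^{21}$, whereas $2^{90}>1.2\cdot10^{27}$.
\end{proof}

\section{Preliminaries on simplicial cones}\label{sec:prelim}

A generic perturbation of the facets makes $Q$ simple, but it also moves the points $v(x)$ and destroys their equal distances.
Instead, we add coordinates until each $v(x)$ is the apex of a simplicial cone whose edges all make acute angles with the diameters through $v(x)$.

Let $r\geq0$, and let $E'$ be the orthogonal sum of $E$ and a Euclidean space with orthonormal coordinates $\sigma_{ij}$, $\rho_{ij}$ ($i<j$) and $\theta_1,\dots,\theta_r$.
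We call these the \emph{new coordinates}, write $\sigma_{ji}=-\sigma_{ij}$, and regard $E$ as a subspace of $E'$.
The dimension of $E'$ is
\[
d=n+3\binom n2+r .
\]

\begin{definition}\label{def:attached}
For $x\in\cube^n$, put $t_i=1-x_iq_i$ and $s_{ij}=1-x_ix_jq_{ij}$.
The \emph{functionals attached to $x$} are $\theta_1,\dots,\theta_r$ together with
\begin{align*}
F_i&=t_i+\sum_{j\neq i}\sigma_{ij}-\frac1n\sum_{j<l}\rho_{jl}-\sum_l\theta_l &&(1\leq i\leq n),\\
G_{ij}&=s_{ij}+t_j-t_i+\sigma_{ij} &&(i\neq j),\\
H_{ij}&=t_i+t_j-s_{ij}+\rho_{ij} &&(i<j).
\end{align*}
\end{definition}

These are $d$ affine functionals on $E'$, and they all vanish at $v(x)$.

\begin{lemma}\label{lem:indep}
The functionals attached to $x$ have linearly independent gradients.
\end{lemma}

\begin{proof}
It is enough to show that $v(x)$ is their only common zero.
At a common zero, all $\theta_l$ vanish, and $2s_{ij}=G_{ij}+G_{ji}=0$.
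It follows that $\sigma_{ij}=t_i-t_j$ and $\rho_{ij}=-t_i-t_j$.
With $T=\sum_it_i$, we get $0=F_i=(n+1)t_i-T/n$.
Summing over $i$ gives $T=0$.
So all $t_i$, $\sigma_{ij}$ and $\rho_{ij}$ vanish as well.
\end{proof}

\begin{lemma}\label{lem:positive}
If $h(x,y)=2p$, then
\[
\ell_{xy}(q)=\tfrac12\ip{v(y)-v(x)}{q-v(x)}
\]
is a linear combination of the functionals attached to $x$ in which all $d$ coefficients are positive.
\end{lemma}

\begin{proof}
Let $z_i=1$ if $x_i\neq y_i$, and $z_i=0$ otherwise, and let $z_{ij}=|z_i-z_j|$.
Then
\[
\ell_{xy}=w\sum_iz_it_i+\sum_{i<j}z_{ij}s_{ij}.
\]
Put
\[
\nu=\frac{2pw}{n^2},\qquad
\lambda_i=\frac{wz_i+\nu}{n+1},\qquad
\mu_{ij}=\frac{z_{ij}+\nu+\lambda_j-\lambda_i}{2}.
\]
These numbers are positive, since $|\lambda_j-\lambda_i|=wz_{ij}/(n+1)\leq z_{ij}$.
From $\sum_iz_i=2p$ we get $\sum_i\lambda_i=n\nu$.
We claim that
\[
\ell_{xy}=\sum_i\lambda_iF_i+\sum_{i\neq j}\mu_{ij}G_{ij}+\nu\sum_{i<j}H_{ij}+n\nu\sum_l\theta_l .
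\]
On the right, $\rho_{ij}$ and $\theta_l$ cancel because $\sum_i\lambda_i=n\nu$.
For $i<j$, the coefficient of $\sigma_{ij}$ is $\lambda_i-\lambda_j+\mu_{ij}-\mu_{ji}=0$, and that of $s_{ij}$ is $\mu_{ij}+\mu_{ji}-\nu=z_{ij}$.
Finally, the coefficient of $t_i$ is
\[
\lambda_i+\sum_{j\neq i}(\mu_{ji}-\mu_{ij})+(n-1)\nu=(n+1)\lambda_i-\nu=wz_i .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:simple}}\label{sec:simple}

Let $n=\lfloor\sqrt{k/6}\rfloor$, and choose $r$ so that $E'$ has the given dimension $d$.
We construct a simple $d$-polytope in $E'$ that has at most $d+k$ facets, has diameter $4p$, and contains all $v(x)$.
By \eqref{eq:dist} and Lemma~\ref{lem:FW}, its Borsuk number is at least $\frac12e^{n/72}$.
This exceeds $1.005^{\sqrt k}$ for large $k$, since $1/(72\sqrt6)>\ln1.005$.

The functional $F_i$ depends on $x$ only through $x_i$, while $G_{ij}$ and $H_{ij}$ depend on $x$ only through $(x_i,x_j)$.
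Consider the following list, in which each functional containing the symbol $\gamma$ has its own parameter $\gamma\in(0,\delta)$:
\begin{enumerate}
\item[(a)] all $\theta_l$, and all $F_i$ for both values of $x_i$;
\item[(b)] all $G_{ij}+\gamma(t_i+t_j)$ and all $H_{ij}+\gamma(t_i+t_j)$, for the four values of $(x_i,x_j)$;
\item[(c)] $\gamma+\sigma_{ij}$ and $\gamma+\rho_{ij}$ for all $i<j$, and $\gamma-\sum_{i<j}(\sigma_{ij}+\rho_{ij})-\sum_l\theta_l$.
\end{enumerate}
Let $P$ be the set on which all these functionals are non-negative.
The length of the list is
\[
r+2n+14\binom n2+1=d+n+11\binom n2+1\leq d+6n^2\leq d+k .
\]
On $E$, each $G_{ij}$ and each $H_{ij}$ restricts to one of the functionals defining $Q$.
For instance, $H_{ij}$ restricts to $\varphi_{ij}^{-x_i,-x_j}$.
Since also $t_i\geq0$ on $Q$, we have $Q\subseteq P$.
In particular, $P$ contains all $v(x)$.

From now on $n$ and $d$ are fixed and $\delta$ is small.
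All estimates are uniform in the parameters $\gamma$.
By (c) and $\theta_l\geq0$, the new coordinates of a point of $P$ are $O(\delta)$.
Then (a) gives $|q_i|\leq1+O(\delta)$, and (b) gives $\varphi_{ij}^{\alpha,\beta}\geq-O(\delta)$.
So the projection of $P$ to $E$ lies in $(1+O(\delta))Q$.
Thus $P$ is a polytope, and
\begin{equation}\label{eq:close}
\text{every point of $P$ is within distance $O(\delta)$ of $Q$.}
\end{equation}

We first determine the diameter.
For each $x$, the list contains $d$ functionals that come from those attached to $x$; we say that they \emph{belong to} $x$.
They vanish at $v(x)$, and they tend to the functionals of Definition~\ref{def:attached} as $\delta\to0$.
By Lemma~\ref{lem:indep}, for small $\delta$ their gradients are independent, and the sum of their absolute values at $q$ is at least a fixed positive multiple of $\norm{q-v(x)}$.
By Lemma~\ref{lem:positive}, if $h(x,y)=2p$, then the coefficients of $\ell_{xy}$ with respect to them are bounded below by a positive constant.
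Hence there is $c>0$ such that, for all small $\delta$,
\[
\ell_{xy}(q)\geq c\norm{q-v(x)}\qquad\text{whenever $q\in P$ and $h(x,y)=2p$.}
\]

Suppose that $q,q'\in P$ and $\norm{q-q'}\geq4p$.
If $\delta$ is small enough, then \eqref{eq:close}, Proposition~\ref{prop:diam} and compactness give $x,y$ with $h(x,y)=2p$ such that
\[
S=\norm{q-v(x)}+\norm{q'-v(y)}\leq 4c .
\]
Expanding the square, we obtain
\[
\norm{q-q'}^2\leq16p^2-4\ell_{xy}(q)-4\ell_{yx}(q')+S^2\leq16p^2-4cS+S^2\leq16p^2 .
\]
So $P$ has diameter $4p$ for every choice of the parameters in $(0,\delta)$.

It remains to choose the parameters so that $P$ is simple.
We use the parametric form of Sard's theorem \cite[Chapter~2, \S3]{GP74}: if $U$ and $\Gamma$ are open subsets of Euclidean spaces and $0$ is a regular value of a smooth map $\Phi$ on $U\times\Gamma$, then $0$ is a regular value of $\Phi(\cdot,\gamma)$ for almost every $\gamma\in\Gamma$.

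Let $\Gamma$ be the open cube of parameters, and let $U\subset E'$ be defined by $|q_i|<2$ and $|F_i-t_i|<1$ for all $i$.
The difference $F_i-t_i$ involves only the new coordinates and does not depend on $x$.
By \eqref{eq:close}, we may assume that $P\subset U$.
For a sublist $I$, let $\Phi_I\colon U\times\Gamma\to\R^I$ record the values of its members.
We show that the differential of $\Phi_I$ is surjective at each of its zeros.

At such a zero, call a member of $I$ \emph{movable} if it has a parameter and its derivative with respect to that parameter is non-zero.
Choose $x\in\cube^n$ so that $x_i$ is the sign of $q_i$ whenever $q_i\neq0$.
We claim that each member of $I$ that is not movable belongs to $x$.
The members of type (c) are movable, and the $\theta_l$ belong to every sign vector.
If $F_i=0$, then its $t_i$ is less than $1$, so the sign used in $t_i$ is that of $q_i$.
If a member of type (b) is not movable, then $t_i+t_j=0$.
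Since $t_i,t_j>-1$ on $U$, both are less than $1$, and again the signs used are those of $q_i$ and $q_j$.
This proves the claim.

Therefore the members that are not movable have independent gradients with respect to the point of $E'$.
Each movable member can be varied through its own parameter without affecting any other member.
So the differential is surjective.

There are finitely many sublists, so some $\gamma\in\Gamma$ makes $0$ a regular value of every $\Phi_I(\cdot,\gamma)$.
For this choice, the functionals of the list that vanish at any given point of $P$ have independent gradients.
It follows that $P$ has non-empty interior and that each vertex lies in exactly $d$ facets.
\qed

\section{Final Remarks}\label{sec:final}

Our results refute the conjecture, but they do not determine how the Borsuk number grows with the number of facets.

\begin{question}
The largest Borsuk number of a polytope with $m$ facets lies between $c^{\sqrt m}$ and $C^m$ for some constants $c,C>1$.
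Is it exponential in $m$?
\end{question}

\begin{question}
What is the least $k$ for which some $d$-polytope with $d+k$ facets has Borsuk number greater than $d+k$?
For simple polytopes, can the excess $O(\log^2d)$ given by Theorem~\ref{thm:simple} be replaced by a constant for all large $d$?
\end{question}

\begin{question}
Does $b(P)\leq2d$ hold if $P$ is combinatorially equivalent to the $d$-cube?
\end{question}

\end{document}
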